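\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Modes of planar Gaussian mixtures]{Polynomial bounds on the number of modes of a planar Gaussian mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mixtures of $k$ Gaussians in the plane with a common covariance matrix. The known general bounds on the number of their modes come from fewnomial theory and are exponential in $k^2$. We prove that such a mixture has $O(k^{22}\varrho^{18}\Delta^4)$ critical points, where $\varrho$ is the ratio of the largest weight to the smallest and $\Delta\geq1$ is the radius of a disc containing the standardized means. No genericity, separation or non-degeneracy is assumed. For arbitrary weights, we give a bound that is polynomial in $k$, $\Delta$ and the inverse of the smallest distance between two means. The proofs continue the density to $\C^2$ and use the positivity of the weights to show that its gradient cannot be too small along a complex curve. As an application, a bivariate Gaussian kernel density estimator has polynomially many modes, for every data set, whenever the ratio of the diameter of the data to the bandwidth is polynomial in the sample size.
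\end{abstract}

\maketitle

\section{Introduction}

A mixture of $k$ Gaussians on the real line has at most $k$ modes, that is, local maxima \cite{Silverman,CPW}. Like Descartes' rule of signs, this bound is linear in the number of terms. It already fails in the plane: three isotropic Gaussians at the vertices of a suitable equilateral triangle have four modes \cite{CPW,EFR}.

In higher dimensions, the known lower and upper bounds are far apart. Am\'endola, Engstr\"om and Haase \cite{AEH} used Khovanskii's theory \cite{Khovanskii} to show that a mixture of $k$ Gaussians in $\R^d$ has at most $2^{d+\binom k2}(5+3d)^k$ non-degenerate modes. Refinements of Khovanskii's bound, from \cite{BS} to the recent \cite{WW}, retain an exponent that is quadratic in the number of terms. In contrast, a conjecture of Sturmfels recorded in \cite{AEH} predicted $\binom{d+k-1}{d}$ modes. Whatever the exact maximum is, this prediction raises the following question.

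\begin{problem}\label{Problem}
In fixed dimension $d\geq2$, is the number of modes of a mixture of $k$ Gaussians bounded by a polynomial in $k$?
\end{problem}

To our knowledge, no bound subexponential in $k$ was known even for isotropic Gaussians with equal weights whose means are arbitrary points of a fixed planar disc. On the line, Jensen's formula bounds the number of modes of a mixture with unit variances in terms of the length of an interval containing the means \cite{DYPS,PW}. This does not carry over to the plane, since the growth of a holomorphic map in two variables does not control the number of its zeros \cite{CS}. Nor does a short description of an exponential sum guarantee few real zeros, as the recent disproof of the real $\tau$-conjecture shows \cite{Frijio}.

In this work, we consider Problem~\ref{Problem} for $d=2$ and components with a common covariance matrix. After an affine change of coordinates and the identification $\R^2=\C$, the density is a positive multiple of
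\begin{equation}\label{Eq_Mixture}
p(z)=\sum_{j=1}^k w_j e^{-|z-m_j|^2},\qquad w_j>0,\quad m_j\in\C .
\end{equation}
Write $\varrho=\max_j w_j/\min_j w_j$, and suppose that the means $m_j$ lie in a disc of radius $\Delta\geq1$. Our main result is that $p$ has at most
\[
Ck^{22}\varrho^{18}\Delta^4
\]
critical points, where $C$ is an absolute constant (Theorem~\ref{Thm_Main}). Thus, for these mixtures, Problem~\ref{Problem} has a positive answer whenever $\varrho$ and $\Delta$ are polynomial in $k$. The means may be clustered or aligned in any way. If they are at mutual distance at least $\delta$, we obtain the bound $Ck^{16}(\Delta+\delta^{-1}\log k)^4$ for all positive weights (Theorem~\ref{Thm_Weights}). We do not solve Problem~\ref{Problem} in full. Without control of $\varrho$ and $\delta$, or without control of $\Delta$, our bounds have order $k^{O(k)}$ (Theorems~\ref{Thm_Weights} and~\ref{Thm_Far}), and the argument is specific to the plane.

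In Section~\ref{Sec_Counting}, we reduce the count to a lower bound for an exponential sum near the two isotropic lines of the complexified plane. The idea is that many critical points force the gradient to be very small along a complex curve. The density is almost constant on such a curve, so the curve has to go to infinity along the isotropic lines. In Section~\ref{Sec_Dominant}, we show that the gradient is not that small there. Section~\ref{Sec_App} applies the results to kernel density estimators.

Several ingredients have well-known precedents. Auxiliary algebraic curves are used to count points in \cite{BP}. The integration by parts in Lemma~\ref{Lemma_Count} is that of Chern, Levine and Nirenberg \cite{CLN}. The sum of two harmonic measures in Proposition~\ref{Prop_Reduction} comes from the cross theorem \cite{Siciak}, and the use of Fej\'er's kernel is standard for power sums with positive coefficients \cite[Chapter~5]{Montgomery}. For point charges, Enciso and Peralta-Salas \cite{EPS} exclude exact curves of critical points by passing to a complex curve. For \eqref{Eq_Mixture}, exact curves can be excluded by Ax's theorem \cite{Ax}, and we do not claim the finiteness of the critical set as new.

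\subsection*{Notation}
We assume $k\geq2$. The letter $C$ denotes positive absolute constants, which may change from line to line. We write $B_R=\{(u,v)\in\C^2\mid |u|<R,\ |v|<R\}$, and $\|\cdot\|$ is the Euclidean norm. The operator $dd^c$ is normalized so that $dd^c\log|t|$ is the unit mass at $0\in\C$. Subsets of a circle are measured by arc length, normalized to have total mass one.

\section{Counting critical points in the complex domain}\label{Sec_Counting}

\subsection{Background and definitions}\label{Sec_Background}

We associate with \eqref{Eq_Mixture} the entire function
\[
V(u,v)=\sum_{j=1}^k w_j e^{-(u-m_j)(v-\overline m_j)}
\]
and its gradient $F=(\partial_uV,\partial_vV)$. We have $p(z)=V(z,\overline z)$, and $z$ is a critical point of $p$ if and only if $F(z,\overline z)=0$. A critical point is a convex combination of the means. Moreover,
\begin{equation}\label{Eq_Symmetry}
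V(\overline v,\overline u)=\overline{V(u,v)},\qquad \|F(\overline v,\overline u)\|=\|F(u,v)\|.
\end{equation}

Fix $\Delta\geq1$ such that $J=\{j\mid |m_j|\leq\Delta\}$ is non-empty, and scale the weights so that $\max_{j\in J}w_j=1$. Indices outside $J$ will be needed only in Theorem~\ref{Thm_Far}. We set
\[
f_j(u,v)=w_je^{\overline m_ju+m_jv-|m_j|^2},\qquad f=\sum_{j\in J}f_j,\qquad A=\sum_{j\in J}|f_j|.
\]
The terms of $V$ indexed by $J$ add up to $e^{-uv}f$. The quotient $|f|/A$ measures the cancellation among these terms. Given $R,E>0$, we call a point $u$ of the circle $|u|=R$ \emph{$E$-regular} if
\[
|f(u,v)|>\frac{2\Delta}{R}\,A(u,v)\qquad\text{for all } |v|\leq E .
\]
The $E$-regular points form an open subset of the circle.

\begin{ex}
Let $m_1=1$, $m_2=-1$, $w_1=w_2=1$ and $\Delta=1$. Then $f=2e^{-1}\cosh(u+v)$, and $|f|/A\geq|\tanh\re(u+v)|$. For $R\geq3$, every point of the circle with $|\re u|\geq E+1$ is $E$-regular. If $R$ is much larger than $E$, only two short arcs remain.
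\end{ex}

\subsection{Zeros of holomorphic maps}

The following lemma bounds the number of zeros of a holomorphic map, provided that the set where the map is small carries a suitable plurisubharmonic function. The zeros are not assumed to be isolated.

\begin{lemma}\label{Lemma_Count}
Let $R>0$ and $M,b\geq1$. Let $F\colon B_{2R}\to\C^2$ be any holomorphic map with $\|F\|\leq e^M$, and put
\[
U=\{x\in B_{2R}\mid \|F(x)\|<2e^{-M}\}.
\]
Let $\chi\colon U\to[0,b]$ be a continuous plurisubharmonic function that vanishes on $U\setminus B_R$. Then there are at most $Cb^2M^2$ points $x$ with $F(x)=0$ and $\chi(x)\geq1$.
\end{lemma}

\begin{proof}
Take $N\geq1$ such points and let $D=\lfloor\sqrt{2N}\rfloor$. Since $(D+1)(D+2)/2>N$, a non-zero polynomial $Q(u,v)$ of degree at most $D$ vanishes at all of them. Let $S$ be the normalization of the curve $\{Q=0\}\cap B_{2R}$. We regard functions on $B_{2R}$ as functions on $S$. The map $S\to B_{2R}$ is proper, and no connected component of $S$ is compact. Each coordinate takes almost every value at most $D$ times on $S$, so the Euclidean area of $S$ is at most $8\pi R^2D$.

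Choose preimages $x_1,\dots,x_N\in S$ of the given points. The map $F$ does not vanish identically on the component containing $x_i$. Otherwise, this component would lie over $U$, and $\chi$ would be a subharmonic function on it with compact support and a positive value. This contradicts the maximum principle. Hence $dd^c\log\|F\|$ has an atom of mass at least one at each $x_i$.

Fix a smooth, convex, non-decreasing function $\mu\colon\R\to\R$ that is constant on $(-\infty,-M-1]$ and equals the identity on $[-M,\infty)$. By convexity, $\mu(t)\geq t$ for all $t$. For $0<\eta\leq1$, consider the smooth plurisubharmonic functions
\[
\varphi_\eta=\tfrac12\log(\|F\|^2+\eta^2),\qquad \psi_\eta=\mu\circ\varphi_\eta .
\]
Then $|\psi_\eta|\leq M+1$. The difference $\psi_\eta-\varphi_\eta$ is non-negative, and it vanishes where $\|F\|\geq e^{-M}$.

Let $\xi\colon B_{2R}\to[0,1]$ be smooth with compact support, equal to one near $\overline{B_R}$, and with second derivatives bounded by $C/R^2$. Then $\xi(\psi_\eta-\varphi_\eta)$ is a non-negative test function on the part $S_U$ of $S$ lying over $U$. Since $\chi$ is subharmonic on $S_U$,
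\[
\int_{S_U}\chi\,dd^c\big(\xi(\psi_\eta-\varphi_\eta)\big)\geq0 .
\]
As $\xi=1$ near the support of $\chi$, it follows that
\[
\int_{S_U}\chi\,dd^c\varphi_\eta\leq\int_{S_U}\chi\,dd^c\psi_\eta
\leq b\int_S\xi\,dd^c\psi_\eta=b\int_S\psi_\eta\,dd^c\xi\leq CbMD .
\]
When $\eta\to0$, the positive measures $dd^c\varphi_\eta$ converge weakly to $dd^c\log\|F\|$ near each $x_i$. Thus the lower limit of the left-hand side is at least $N$. We obtain $N\leq CbM\sqrt N$, which proves the lemma.
\end{proof}

\subsection{Reduction to the isotropic lines}

We now construct the function $\chi$ from a set of $E$-regular points. The next example shows the phenomenon that this construction has to exclude.

\begin{ex}
Replace the finite sum in \eqref{Eq_Mixture} by the average over all means on the circle $|m|=a$, where $a>1$. Then
\[
V(u,v)=e^{-uv-a^2}\sum_{n\geq0}\frac{(a^2uv)^n}{(n!)^2}.
\]
The density is radial and has a strict local minimum at the origin, so it attains its maximum on a circle $|z|=r>0$. The gradient $F$ vanishes on the whole conic $uv=r^2$, which goes to infinity along the lines $u=0$ and $v=0$. By the maximum principle, every function $\chi$ as in Lemma~\ref{Lemma_Count} vanishes on this conic. Finite mixtures approximate this example on any fixed bidisc, so the radius $R$ below has to grow with $k$.
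\end{ex}

\begin{prop}\label{Prop_Reduction}
Let $0<\gamma<1$, $E=2048\Delta/\gamma^2$ and $R\geq\max\{100E,k\}$. Assume that
\begin{itemize}
\item[(i)] the $E$-regular points of the circle $|u|=R$ have measure greater than $\gamma$, and
\item[(ii)] $|m_j|\geq10R$ and $w_j\leq e^R$ for every $j\notin J$.
\end{itemize}
Then $p$ has at most $CR^4/\gamma^2$ critical points in the disc $|z|\leq\Delta$.
\end{prop}

\begin{proof}
The assumptions give $R\geq10^5\Delta$ and $\gamma\geq1/R$. We apply Lemma~\ref{Lemma_Count} to the gradient $F$ of $V$, with $M=10R^2$.

\emph{Step 1: estimates for $V$ and $F$.} If $j\notin J$, then on $B_{2R}$ we have
\[
\re\big((u-m_j)(v-\overline m_j)\big)\geq|m_j|^2-4R|m_j|-4R^2\geq0.56\,|m_j|^2 .
\]
So the $j$-th term of $V$ and its first derivatives have modulus at most $e^{-50R^2}$. If $j\in J$, they have modulus at most $3Re^{(2R+\Delta)^2}$. Since $k\leq R$, we get $\|F\|\leq e^M$ on $B_{2R}$.

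Let $u$ be $E$-regular and $|v|\leq E$. We have $|\partial_vf|\leq\Delta A$, and $A\geq e^{-2\Delta R-\Delta^2}$ because one of the weights indexed by $J$ equals one. Therefore
\[
|\partial_v(e^{-uv}f)|\geq e^{-R^2}\big(R|f|-\Delta A\big)\geq e^{-R^2}\Delta A\geq e^{-2R^2}.
\]
The terms outside $J$ change this by at most $ke^{-50R^2}$. With $U$ as in Lemma~\ref{Lemma_Count}, we conclude that
\begin{equation}\label{Eq_Forbidden}
(u,v)\notin U\qquad\text{if $u$ is $E$-regular and } |v|\leq E .
\end{equation}

Put $c=e^{-4\Delta^2}$, so that $p(z)\geq c$ for $|z|\leq\Delta$, and let
\[
K=\{x\in\overline{B_R}\mid |V(x)|\geq c/3\}.
\]
On $K$ we have $|e^{-uv}f|\geq c/4$ and $|f|\leq ke^{2\Delta R}$. This implies
\begin{equation}\label{Eq_HalfPlane}
\re(uv)\leq\log(4k)+2\Delta R+4\Delta^2<8\Delta R\qquad\text{on } K .
\end{equation}

\emph{Step 2: a plurisubharmonic function.} By (i), there is a continuous function from the circle $|u|=R$ to $[0,1]$ that has mean $\gamma$ and vanishes at all points that are not $E$-regular. Let $P$ be its harmonic extension to the disc. Harnack's inequality gives
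\begin{equation}\label{Eq_Harnack}
0.9\gamma\leq P(u)\leq1.1\gamma\qquad\text{for } |u|\leq R/100 .
\end{equation}
Let $\tau\colon\C\to[0,1]$ be a smooth radial function with $\tau(t)=1$ for $|t|\leq c/2$, $\tau(t)=0$ for $|t|\geq c$, and $|\partial_t\partial_{\overline t}\tau|\leq100/c^2$. Using the principal square root, which is allowed by \eqref{Eq_HalfPlane}, we define a continuous function on $K$ by
\[
h(u,v)=P(u)+P(\overline v)-\frac{5\gamma}4-\frac{4\re\sqrt{8\Delta R-uv}}{\sqrt{ER}}-3\tau(V)+\frac{\gamma(|u|^2+|v|^2)}{20R^2}.
\]
The square root has positive real part, and the last term is at most $0.1\gamma$. In particular, $h\leq2$.

Consider the open set $U'=\{x\in U\cap B_R\mid |V(x)|>c/3\}$. The first four terms of $h$ are pluriharmonic on $U'$. On unit vectors, the Levi form of $-3\tau(V)$ is at least
\[
-300c^{-2}\|F\|^2\geq-1200\,e^{8\Delta^2-20R^2},
\]
and the Levi form of the last term equals $\gamma/(20R^2)\geq1/(20R^3)$. Hence $h$ is plurisubharmonic on $U'$.

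\emph{Step 3: $h$ is negative on $U\cap\partial U'$.} Let $(u,v)\in U\cap\partial U'$. If $|V(u,v)|=c/3$, then $\tau(V)=1$ and $h<0$. Otherwise $(u,v)\in\partial B_R$. By \eqref{Eq_Symmetry}, both $U$ and $h$ are invariant under $(u,v)\mapsto(\overline v,\overline u)$, so we may assume that $|u|=R$. There are two cases.
\begin{itemize}
\item If $|v|\leq E$, then $u$ is not $E$-regular by \eqref{Eq_Forbidden}, so $P(u)=0$. By \eqref{Eq_Harnack},
\[
h\leq1.1\gamma-1.25\gamma+0.1\gamma<0 .
\]
\item If $|v|>E$, then $|8\Delta R-uv|\geq ER/2$. By \eqref{Eq_HalfPlane}, the square root has argument in $(-\pi/4,\pi/4)$, so its real part is at least $\sqrt{ER}/2$. Thus
\[
h\leq2-1.25\gamma-2+0.1\gamma<0 .
\]
\end{itemize}

\emph{Step 4: conclusion.} Define $\chi=(4/\gamma)\max\{h,0\}$ on $U'$ and $\chi=0$ on $U\setminus U'$. By Step~3, $\chi$ vanishes near $U\cap\partial U'$. Therefore it is continuous and plurisubharmonic on $U$, it vanishes outside $B_R$, and $\chi\leq8/\gamma$.

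Let $z$ be a critical point of $p$ with $|z|\leq\Delta$. Then $(z,\overline z)\in U'$ and $\tau(p(z))=0$. By \eqref{Eq_Harnack} and the choice of $E$,
\[
h(z,\overline z)\geq1.8\gamma-1.25\gamma-4\sqrt{8\Delta/E}=0.3\gamma .
\]
So $\chi(z,\overline z)\geq1$, and Lemma~\ref{Lemma_Count} with $b=8/\gamma$ gives the bound.
\end{proof}

\section{Positive weights and regular points}\label{Sec_Dominant}

It remains to find a circle of moderate radius with sufficiently many regular points. We give two ways to do this.

\subsection{Comparable weights}

Along a typical ray in the $u$-plane, the term of $f$ that corresponds to a vertex of the convex hull of the means eventually dominates. If other means are very close to this vertex, this happens arbitrarily late. The next lemma shows that terms with positive coefficients cannot cancel the vertex term all the time.

\begin{lemma}\label{Lemma_Fejer}
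Let $g(t)=\sum_j w_je^{-\lambda_jt}$ be a finite sum with $w_j>0$ and $\re\lambda_j\geq0$. Suppose that $\lambda_i=0$ for some index $i$, and put $W=\sum_jw_j$. For every $T>0$, the set
\[
I=\{t\in[0,T]\mid \re g(t)>w_i/2\}
\]
has Lebesgue measure $|I|\geq w_iT/(4W)$.
\end{lemma}

\begin{proof}
The function $\lambda\mapsto\re\int_0^T(1-t/T)e^{-\lambda t}\,dt$ is harmonic, and it is bounded on $\re\lambda\geq0$. At a non-zero point of the imaginary axis with imaginary part $y$, it equals $(1-\cos yT)/(y^2T)\geq0$. By the maximum principle for bounded harmonic functions, it is non-negative on the half-plane. At $\lambda=0$ it equals $T/2$. Since $\re g\leq W$ on $[0,T]$, we get
\[
\frac{w_iT}2\leq\int_0^T\Big(1-\frac tT\Big)\re g(t)\,dt\leq W|I|+\frac{w_iT}4 .\qedhere
\]
\end{proof}

\begin{prop}\label{Prop_Comparable}
Let $\kappa=k\varrho$, $\gamma=1/(20\kappa)$ and $E=2048\Delta/\gamma^2$. There exists $R$ with
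\[
100k\kappa E\leq R\leq800k\kappa^2E
\]
such that the $E$-regular points of the circle $|u|=R$ have measure greater than $\gamma$.
\end{prop}

\begin{proof}
The normal cones at the vertices of the convex hull of $\{m_j\mid j\in J\}$ are separated by at most $k$ rays. Let $\Theta$ be the set of unit complex numbers at angular distance at least $\pi/(2k)$ from these rays. It has measure at least $1/2$.

Fix $\zeta\in\Theta$, let $m_i$ be the vertex whose outer normal cone contains $\zeta$, and put $\lambda_j=(\overline m_i-\overline m_j)\zeta$ for $j\in J$. The real part of $\lambda_j$ stays non-negative when $\zeta$ is rotated in either direction by at most $\pi/(2k)$. Hence
\begin{equation}\label{Eq_Cone}
\re\lambda_j\geq|\lambda_j|\sin\frac{\pi}{2k}\geq\frac{|\lambda_j|}k .
\end{equation}
For $u=t\zeta$ and $|v|\leq E$, we have
\[
w_i\frac{f_j}{f_i}=w_je^{-\lambda_jt+\epsilon_j},\qquad \epsilon_j=(m_j-m_i)v-|m_j|^2+|m_i|^2,
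\]
and $|\epsilon_j|\leq|\lambda_j|(E+2\Delta)\leq2E|\lambda_j|$.

Let $T_0=100k\kappa E$ and $t\geq T_0$. By \eqref{Eq_Cone}, we have $|e^{-\lambda_jt+\epsilon_j}|\leq1$ and
\[
\big|e^{-\lambda_jt+\epsilon_j}-e^{-\lambda_jt}\big|\leq2E|\lambda_j|\,e^{-|\lambda_j|t/(2k)}\leq\frac{2kE}t\leq\frac1{4\kappa}.
\]
Note that the last two bounds do not depend on $|\lambda_j|$. Let $g(t)=\sum_{j\in J}w_je^{-\lambda_jt}$ and $W=\sum_{j\in J}w_j\leq\kappa w_i$. Summing over $j$ gives
\[
\Big|w_i\frac f{f_i}-g(t)\Big|\leq\frac{w_i}4\qquad\text{and}\qquad A\leq\kappa|f_i| .
\]
If $\re g(t)>w_i/2$, it follows that $|f|>|f_i|/4\geq A/(4\kappa)\geq2\Delta A/t$ for all $|v|\leq E$. That is, $t\zeta$ is an $E$-regular point of the circle of radius $t$.

We apply Lemma~\ref{Lemma_Fejer} with $T=8\kappa T_0$. For each $\zeta\in\Theta$, the set of $t\in[T_0,T]$ for which $t\zeta$ is $E$-regular has Lebesgue measure at least $T/(4\kappa)-T_0=T/(8\kappa)$. By Fubini's theorem, for some $R\in[T_0,T]$ the $E$-regular points of the circle $|u|=R$ have measure at least $1/(16\kappa)>\gamma$.
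\end{proof}

\begin{thm}\label{Thm_Main}
Let $p$ be a mixture as in \eqref{Eq_Mixture} whose means lie in a disc of radius $\Delta\geq1$. Then $p$ has at most $Ck^{22}\varrho^{18}\Delta^4$ critical points.
\end{thm}

\begin{proof}
After a translation, all means, and hence all critical points, lie in $|z|\leq\Delta$. Condition (ii) of Proposition~\ref{Prop_Reduction} is then empty. Proposition~\ref{Prop_Comparable} provides the other assumptions, with $\gamma=1/(20\kappa)$ and $R\leq Ck\kappa^4\Delta$. The resulting bound is $CR^4/\gamma^2\leq Ck^4\kappa^{18}\Delta^4$.
\end{proof}

\subsection{Arbitrary weights}

If the weights are not comparable, we look for a radius $R$ such that no distance between two means is close to $1/R$.

\begin{prop}\label{Prop_Gap}
Let $E=2^{15}\Delta$ and $R\geq100k^4E$. Assume that for all $i,j\in J$,
\begin{equation}\label{Eq_Gap}
|m_i-m_j|\leq\frac1{4R}\qquad\text{or}\qquad |m_i-m_j|\geq\frac{2k^4\log(4k)}R .
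\end{equation}
Then the $E$-regular points of the circle $|u|=R$ have measure at least $1/2$.
\end{prop}

\begin{proof}
Call a pair \emph{close} in the first case of \eqref{Eq_Gap} and \emph{distant} in the second. Consider a distant pair and put $d=|m_i-m_j|$. If $u$ has modulus $R$ and argument $\theta$, and $|v|\leq E$, then $\log|f_i/f_j|$ differs by at most $dE$ from
\[
\ell_{ij}(\theta)=Rd\cos(\theta-\theta_{ij})+c_{ij},
\]
where $\theta_{ij},c_{ij}$ are real constants. The set of angles whose cosine lies in a given interval of length $2\varepsilon$ has measure at most $\sqrt\varepsilon$. Since $(dE+\log(4k))/(Rd)\leq k^{-4}$, the inequality $|\ell_{ij}(\theta)|\leq dE+\log(4k)$ holds on a set of measure at most $k^{-2}$. We remove these sets for all distant pairs, which leaves measure at least $1/2$.

Let $u$ be a remaining point, let $|v|\leq E$, and let $f_i$ be a term of largest modulus at $(u,v)$. If $j$ is distant from $i$, then $|f_j|\leq|f_i|/(4k)$. If $j$ is close to $i$, then the argument of $f_j/f_i$ has modulus at most $(R+E)/(4R)\leq1/2$, because the weights are positive. Let $A'\geq|f_i|$ be the sum of $|f_j|$ over the indices close to $i$, including $i$. Then
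\[
|f|\geq\cos(1/2)A'-A'/4\geq A'/2\qquad\text{and}\qquad A\leq5A'/4 .
\]
Thus $|f|\geq2A/5$, and $u$ is $E$-regular.
\end{proof}

\begin{thm}\label{Thm_Weights}
Let $p$ be a mixture as in \eqref{Eq_Mixture}, with arbitrary positive weights, whose means lie in a disc of radius $\Delta\geq1$.
\begin{itemize}
\item[(i)] If $|m_i-m_j|\geq\delta>0$ for all $i\neq j$, then $p$ has at most $Ck^{16}(\Delta+\delta^{-1}\log k)^4$ critical points.
\item[(ii)] In general, $p$ has at most $k^{Ck}\Delta^4$ critical points.
\end{itemize}
\end{thm}

\begin{proof}
We center the disc at the origin, and put $\gamma=1/4$, $E=2^{15}\Delta$ and $R_0=100k^4E$. If $R\geq R_0$ satisfies \eqref{Eq_Gap}, then Propositions~\ref{Prop_Reduction} and~\ref{Prop_Gap} bound the number of critical points by $CR^4$. For (i), take $R=\max\{R_0,2k^4\log(4k)/\delta\}$.

For (ii), consider a Euclidean minimum spanning tree on the distinct means. Every non-zero distance between two means lies in $[\ell,k\ell]$, where $\ell$ is the length of the longest edge on the path joining them in the tree. So \eqref{Eq_Gap} holds unless
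\[
\frac1{4k\ell}<R<\frac{2k^4\log(4k)}\ell
\]
for one of the at most $k-1$ edge lengths $\ell$. Each of these conditions excludes an interval of length at most $C\log k$ for $\log R$. Hence some $R\in[R_0,k^{Ck}R_0]$ satisfies \eqref{Eq_Gap}.
\end{proof}

\begin{remark}
The restriction to the plane enters in Step~3 of the proof of Proposition~\ref{Prop_Reduction}. There, a bound on $uv$ confines the boundary points to a neighborhood of two lines, on which $f$ is an exponential sum in one variable. In dimension $d\geq3$, these lines are replaced by the cone $x_1^2+\dots+x_d^2=0$. This cone can meet the zero set of $f$ in unbounded curves, so lower bounds on $|f|/A$ no longer suffice.
\end{remark}

\section{Application to kernel density estimators}\label{Sec_App}

The Gaussian kernel density estimator of data $X_1,\dots,X_k\in\R^2$ with bandwidth $s>0$ is
\[
\widehat p_s(x)=\frac1{2\pi ks^2}\sum_{j=1}^k\exp\Big(-\frac{\|x-X_j\|^2}{2s^2}\Big).
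\]
Its modes are used to detect multimodality and to define clusters \cite{Silverman,CPW}. In the coordinate $z=x/(\sqrt2s)$, it is a mixture of the form \eqref{Eq_Mixture} with $\varrho=1$.

\subsection{Data of bounded diameter}

Theorem~\ref{Thm_Main} immediately gives the following bound.

\begin{cor}\label{Cor_KDE}
If the data have diameter at most $D$, then $\widehat p_s$ has at most $Ck^{22}(1+D/s)^4$ critical points.
\end{cor}

In particular, for every fixed $a>0$ the number of modes is polynomial in $k$, uniformly over all data sets in the unit square and all bandwidths $s\geq k^{-a}$. We have not tried to optimize the exponent.

\subsection{Data of arbitrary diameter}

Means that are far from a mode can be treated as a perturbation. This removes the dependence on the diameter, at the cost of a single exponential bound.

\begin{thm}\label{Thm_Far}
A mixture as in \eqref{Eq_Mixture} with arbitrary means has at most $(k\varrho)^{Ck}$ modes. In particular, $\widehat p_s$ has at most $k^{Ck}$ modes for all data and all bandwidths.
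\end{thm}

\begin{proof}
The Laplacian of $p$ equals $4\sum_jw_j(|z-m_j|^2-1)e^{-|z-m_j|^2}$, and it is non-positive at a mode. So every mode is at distance at most one from some mean. We fix one mean, translate it to the origin, and count the critical points in $|z|\leq1$.

Let $\kappa=k\varrho$. There is a number $2\leq L\leq Ck\kappa^4$, independent of $\Delta$, such that the radius given by Proposition~\ref{Prop_Comparable} satisfies $10R\leq L\Delta$. The $k$ annuli $L^n<|z|<L^{n+1}$, $0\leq n<k$, are disjoint, so one of them contains none of the other $k-1$ means. Let $\Delta=L^n$ be its inner radius, and define $J$ and scale the weights as in Section~\ref{Sec_Background}.

For $j\notin J$, we have $|m_j|\geq L\Delta\geq10R$ and $w_j\leq\varrho\leq R$. Hence Propositions~\ref{Prop_Reduction} and~\ref{Prop_Comparable} apply, and there are at most $Ck^{22}\varrho^{18}L^{4k}$ critical points in $|z|\leq\Delta$. Summing over the $k$ choices of the origin completes the proof.
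\end{proof}

\end{document}
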